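# Duality for tautological systems from Cartan's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Görlach and Sevenheck computed the holonomic dual of a tautological system using duality for Lie algebroids and the theory of twisted equivariant $D$-modules. We give a short proof that uses neither. Cartan's formula $d\varepsilon_\xi+\varepsilon_\xi d=\theta_\xi$ shows that the Chevalley–Eilenberg differential is skew-adjoint for an explicit pairing, which gives the duality. The same formula bounds the characteristic varieties, which gives holonomicity.

## 1. The theorem

Let $G$ be a connected complex linear algebraic group of dimension $m$, not necessarily reductive, with Lie algebra $\mathfrak g$. Let $\rho\colon G\to\mathrm{GL}(V)$ be a representation of dimension $N$. Write $R=\mathbb C[V]=\mathbb C[z_1,\dots,z_N]$, and let $D$ be the Weyl algebra of $V$. We identify quasi-coherent sheaves on $V$ with their global sections. An element $\xi\in\mathfrak g$ acts on $R$ by the vector field
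$$Z_\xi=-\sum_{j,k}d\rho(\xi)_{kj}\,z_j\partial_k .$$
A *character* is a Lie algebra homomorphism $\mathfrak g\to\mathbb C$. We put
$$t=\operatorname{trace}\circ\, d\rho,\qquad \delta=\operatorname{trace}\circ\operatorname{ad}.$$

An *$(R,\mathfrak g)$-module* is an $R$-module $M$ with a $\mathfrak g$-action such that $\xi(fu)=Z_\xi(f)u+f\,\xi u$. Every $G$-equivariant $R$-module is one. The twist $M\{\chi\}$ by a character $\chi$ is $M$ with the action $u\mapsto \xi u+\chi(\xi)u$.

The left $D$-module $D\otimes_RM$ has a $D$-linear right $\mathfrak g$-action,
$$(P\otimes u)\xi=PZ_\xi\otimes u-P\otimes\xi u.$$
Let $C(M)$ be its Chevalley–Eilenberg complex. Thus $C^{-p}(M)=(D\otimes_RM)\otimes_{\mathbb C}\Lambda^p\mathfrak g$, and
$$
\begin{aligned}
d(a\otimes\xi_1\wedge\dots\wedge\xi_p)={}&\sum_i(-1)^{i+1}a\xi_i\otimes\xi_1\wedge\cdots\widehat{\xi_i}\cdots\wedge\xi_p\\
&+\sum_{i<j}(-1)^{i+j}a\otimes[\xi_i,\xi_j]\wedge\xi_1\wedge\cdots\widehat{\xi_i}\cdots\widehat{\xi_j}\cdots\wedge\xi_p .
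\end{aligned}\tag{1}
$$

Let $\overline Y\subseteq V$ be an orbit closure of dimension $n$, with coordinate ring $S=R/I$. For a character $\beta$, the Fourier-transformed tautological system and its derived version are
$$\hat\tau(\beta)=D\Big/\Big(DI+\sum_{\xi\in\mathfrak g}D\big(Z_\xi-(t-\beta)(\xi)\big)\Big),\qquad \hat T(\beta)=C(S\{t-\beta\}).$$
Give $\omega_{\overline Y}=\operatorname{Ext}^{N-n}_R(S,\omega_V)$ its natural equivariant structure, and let $\mathbb D$ denote $D$-module duality.

**Theorem** (Görlach–Sevenheck).

**(a)** $H^0\hat T(\beta)=\hat\tau(\beta)$.

**(b)** If $\overline Y$ is Cohen–Macaulay, then
$$\mathbb D\hat T(\beta)\cong C(\omega_{\overline Y}\{t-\delta+\beta\})[n-m].$$

**(c)** If $\overline Y$ has finitely many orbits, then all $H^i\hat T(\beta)$ are holonomic. If $\overline Y$ is also Cohen–Macaulay, they vanish for $i\notin[n-m,0]$, and
$$\mathbb D\hat\tau(\beta)\cong H^{n-m}C(\omega_{\overline Y}\{t-\delta+\beta\}).$$

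**(d)** Let $\overline Y$ be Gorenstein with $\omega_{\overline Y}\cong S\{-\gamma\}$, and put $\tilde\beta=\delta+\gamma-\beta$. Then $\mathbb D\hat T(\beta)\cong\hat T(\tilde\beta)[n-m]$. If $\overline Y$ has finitely many orbits, then
$$\mathbb D\hat\tau(\beta)\cong H^{n-m}\hat T(\tilde\beta),$$
and for $m=n$ this is the tautological system $\hat\tau(\tilde\beta)$.

This is Theorem 1.1 of [GS] in its detailed form, namely their Propositions 4.3 and 4.5 and Theorem 4.6, with the same hypotheses and parameters. The summary in their introduction does not repeat all the hypotheses. Section 4 shows that the omitted ones are needed.

### Previous work

For tori, $C(M)$ is the Euler–Koszul complex, up to Fourier transform. Its holonomicity and duality are due to Matusevich, Miller and Walther [MMW]; see also [Wal] and [Ste, Theorem 5.2]. For general $G$, Hotta [Hot] proved that $\hat\tau(\beta)$ is holonomic when there are finitely many orbits.

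The only proof of the full theorem known to me is that of [GS], whose framework is also used in the sequel [GRSW]. It has three parts.

1. A duality theorem is proved for extension of scalars along a morphism of Lie algebroids [GS, §2]. This uses Rinehart's resolution, derived categories of bimodules and several side-changing lemmas. It rests on a self-duality of the Chevalley–Eilenberg complex, whose compatibility with the differentials is left to the reader.
2. The relative dualizing module is identified [GS, Lemma 3.7], using a computation from an earlier paper.
3. The cohomology is shown to be twisted strongly equivariant, by a computation on $G\times V$ and a cocycle condition. The holonomicity theorem for such modules is then applied [GS, Proposition 3.3 and Corollary 3.4].

### What is new

The contribution of this note is the proof. Parts 1 and 2 are replaced by an explicit pairing (Lemma 1), applied to a resolution over the polynomial ring. Compatibility with the differentials takes a three-line induction. Part 3 is replaced by an order estimate (Lemma 3). Both lemmas come from Cartan's formula. No Lie algebroids, enveloping algebras or equivariant $D$-modules occur in the proof, and we never need to know that $C(M)$ computes a derived functor.

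Several ideas are borrowed. Cartan's formula and induction on exterior degree are classical tools. Lemma 1 combines Poincaré duality for Lie algebras [Kos, Haz] with formal adjoints on induced $D$-modules (compare [Sai]), and we prove it from scratch. Resolving over $R$ follows the toric argument of [MMW]. Lemma 3 extends the conormal estimate for $H^0$ in [Hot]. The last step, deducing the amplitude from duality, is as in [GS].

### Background used

Besides elementary homological algebra, the proof uses three textbook facts; see [BH] for the first and [HTT, Chapters 2–3] for the others.

* **(F1)** A finitely generated Cohen–Macaulay $R$-module $M$ of pure codimension $c$ has projective dimension $c$, and $\operatorname{Ext}^i_R(M,R)=0$ for $i\ne c$.
* **(F2)** A good filtration of a $D$-module induces good filtrations on its subquotients. A module with a good filtration is holonomic if and only if the support of its associated graded module in $T^*V$ has dimension at most $N$.
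* **(F3)** $\mathbb D$ restricts to an exact contravariant involution on holonomic modules. Hence $H^i\mathbb DK\cong\mathbb DH^{-i}K$ for a bounded complex $K$ with holonomic cohomology.

## 2. The proof

Let $P\mapsto P^*$ be the anti-automorphism of $D$ with $z_j^*=z_j$ and $\partial_j^*=-\partial_j$. The formula for $Z_\xi$ gives
$$Z_\xi^*=t(\xi)-Z_\xi. \tag{2}$$
Recall that $\mathbb DK=\operatorname{RHom}_D(K,D)[N]$, where right modules are made into left modules by $Q\cdot\lambda=\lambda Q^*$.

### Cartan's formula

For $\xi\in\mathfrak g$, write $v\mapsto[\xi,v]$ for the derivation of $\Lambda\mathfrak g$ extending $\operatorname{ad}\xi$. Define operators on $C(M)$ by
$$
\begin{aligned}
\varepsilon_\xi(P\otimes u\otimes v)&=P\otimes u\otimes\xi\wedge v,\\
\theta_\xi(P\otimes u\otimes v)&=PZ_\xi\otimes u\otimes v-P\otimes\xi u\otimes v-P\otimes u\otimes[\xi,v].
\end{aligned}
$$
Then
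$$d\varepsilon_\xi+\varepsilon_\xi d=\theta_\xi. \tag{3}$$
Indeed, put $\xi_1=\xi$ and $x=a\otimes\xi_2\wedge\dots\wedge\xi_p$, so that (1) computes $d\varepsilon_\xi x$. The terms with $i=1$ add up to $\theta_\xi x$, because moving $[\xi,\xi_j]$ into the place of $\xi_j$ contributes the sign $(-1)^j$. The terms with $i>1$ add up to $-\varepsilon_\xi dx$.

### The pairing

Let $F$ be an $(R,\mathfrak g)$-module that is finitely generated and projective over $R$. Put $F'=\operatorname{Hom}_R(F,R)\{t-\delta\}$. Explicitly, for $f\in F$ and $\varphi\in F'$,
$$(\xi\varphi)(f)+\varphi(\xi f)=Z_\xi(\varphi(f))+(t-\delta)(\xi)\,\varphi(f).\tag{4}$$

Fix a nonzero linear form $\int$ on $\Lambda\mathfrak g$ that vanishes in degrees less than $m$. Define, with the first factor written in reverse order,
$$(\xi_1\wedge\dots\wedge\xi_p,\;w)=\int\xi_p\wedge\dots\wedge\xi_1\wedge w .$$
This pairs $\Lambda^p\mathfrak g$ perfectly with $\Lambda^{m-p}\mathfrak g$, and
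$$(\xi\wedge v,w)=(v,\xi\wedge w),\qquad([\xi,v],w)+(v,[\xi,w])=\delta(\xi)\,(v,w).\tag{5}$$
The second identity holds because $[\xi,-]$ is a derivation that acts on $\Lambda^m\mathfrak g$ by $\delta(\xi)$.

Now define a pairing $C(F)\times C(F')\to D$ by
$$\langle P\otimes f\otimes v,\;Q\otimes\varphi\otimes w\rangle=(v,w)\,P\,\varphi(f)\,Q^*.\tag{6}$$
It respects both tensor products over $R$, since $(Qh)^*=hQ^*$ for $h\in R$.

**Lemma 1.** *The map $y\mapsto\langle-,y\rangle$ is an isomorphism of left $D$-modules*
$$C^{p-m}(F')\xrightarrow{\ \sim\ }\operatorname{Hom}_D(C^{-p}(F),D),$$
*natural in $F$. Moreover, $\langle dx,y\rangle=-\langle x,dy\rangle$ for all $x$ and $y$.*

*Proof.* Linearity and naturality are visible in (6). The map depends only on the underlying $R$-module $F$. It is bijective for $F=R$, hence for direct summands of finite free modules.

Fix $\xi$ and drop it from the subscripts. By (5), $\langle\varepsilon x,y\rangle=\langle x,\varepsilon y\rangle$. Next take $x=P\otimes f\otimes v$ and $y=Q\otimes\varphi\otimes w$, and put $h=\varphi(f)$. By (4) and (5),
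$$\langle\theta x,y\rangle+\langle x,\theta y\rangle=(v,w)\,P\Big(Zh+hZ^*-Z(h)-(t-\delta)(\xi)h-\delta(\xi)h\Big)Q^*.$$
This is zero, since (2) gives $Zh+hZ^*=Z(h)+t(\xi)h$. So $\varepsilon$ is self-adjoint and $\theta$ is skew-adjoint.

We prove $\langle dx,y\rangle=-\langle x,dy\rangle$ for all $y$ by induction on the exterior degree of $x$. In degree $0$ both sides vanish, because $dx=0$ and $dy$ has no component of exterior degree $m$. If the identity holds for $x$, then (3) gives
$$
\begin{aligned}
\langle d\varepsilon x,y\rangle&=\langle\theta x,y\rangle-\langle dx,\varepsilon y\rangle\\
&=-\langle x,\theta y\rangle+\langle x,d\varepsilon y\rangle\\
&=-\langle x,\varepsilon dy\rangle=-\langle\varepsilon x,dy\rangle .
\end{aligned}
$$
The elements $\varepsilon_\xi x$ span the next exterior degree. ∎

### Duality

**Proposition 2.** *Let $M$ be a finitely generated $G$-equivariant Cohen–Macaulay $R$-module of pure codimension $c$, and let $\chi$ be a character. Then*
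$$\mathbb D\,C(M\{\chi\})\cong C(E)[N-c-m],\qquad\text{where } E=\operatorname{Ext}^c_R(M,R)\{t-\delta-\chi\}.$$

*Proof.* A finitely generated equivariant module is generated by a finite-dimensional $G$-stable subspace $W$, so it is an equivariant quotient of $R\otimes W$. Apply this $c$ times, starting with $M$ and passing to kernels. The $c$-th syzygy is projective by (F1). Twisting by $\chi$, and then dualizing and using (F1) again, we get exact sequences of $(R,\mathfrak g)$-modules
$$0\to F_c\xrightarrow{b}\cdots\xrightarrow{b}F_0\to M\{\chi\}\to0,\qquad 0\to F_0'\xrightarrow{b'}\cdots\xrightarrow{b'}F_c'\to E\to0,$$
with all $F_j$ finitely generated and projective over $R$. Each functor $C^{-p}$ is exact, because $D$ is free as a right $R$-module.

Let $K$ be the total complex with $C^{-p}(F_j)$ in degree $-p-j$ and differential $b+(-1)^jd$. It is a bounded complex of projective $D$-modules. By the first sequence it is quasi-isomorphic to $C(M\{\chi\})$.

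By Lemma 1, the transposed complex $\operatorname{Hom}_D(K,D)$ is the total complex with $C^{p-m}(F_j')$ in degree $p+j$ and differential $b'-(-1)^jd$. By the second sequence it is quasi-isomorphic to $C(E)[-c-m]$. (Changing the signs of the differentials of a complex does not change its isomorphism class.) Shifting by $N$ gives the result. ∎

### Holonomicity

**Lemma 3.** *Let $M$ be an $(R,\mathfrak g)$-module, finitely generated over $R$, whose support is a finite union of orbits. Then every $H=H^{-p}C(M)$ is holonomic.*

*Proof.* Let $\Gamma_k\subseteq C^{-p}(M)$ be spanned by the elements $x=P\otimes u\otimes v$ with $P$ of order at most $k$. This is a good filtration. Hence so is the filtration of $H$ by the spaces $\Gamma_kH$ of classes of cycles in $\Gamma_k$.

For such an $x$, and for $f\in\operatorname{Ann}_RM$ and $\xi\in\mathfrak g$, we have
$$
\begin{aligned}
fx&=[f,P]\otimes u\otimes v\ \in\Gamma_{k-1},\\
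Z_\xi x-\theta_\xi x&=[Z_\xi,P]\otimes u\otimes v+P\otimes\xi u\otimes v+P\otimes u\otimes[\xi,v]\ \in\Gamma_k .
\end{aligned}
$$
By linearity, both memberships hold for all $x\in\Gamma_k$. If $x$ is a cycle, then $\theta_\xi x=d\varepsilon_\xi x$ is a boundary by (3). Therefore
$$f\,\Gamma_kH\subseteq\Gamma_{k-1}H,\qquad Z_\xi\,\Gamma_kH\subseteq\Gamma_kH.$$
So $f$ and the order-one symbol of $Z_\xi$ annihilate $\operatorname{gr}H$. The support of $\operatorname{gr}H$ thus lies in
$$\{(z,\eta)\in T^*V:\ z\in\operatorname{supp}M,\ \ \eta|_{T_z(Gz)}=0\}.$$
This is the union of the conormal bundles of finitely many orbits, each of dimension $N$. Now apply (F2). ∎

### Proof of the Theorem

**(a)** The degree-zero term of $\hat T(\beta)$ is $D/DI$, and $d(1\otimes1\otimes\xi)$ is the class of $Z_\xi-(t-\beta)(\xi)$.

**(b)** Since $\operatorname{div}Z_\xi=-t(\xi)$, we have $\omega_V\cong R\{-t\}$. Hence $\operatorname{Ext}_R^{N-n}(S,R)\cong\omega_{\overline Y}\{t\}$. Apply Proposition 2 with $M=S$, $c=N-n$ and $\chi=t-\beta$. The resulting module is $E=\omega_{\overline Y}\{t-\delta+\beta\}$, and the shift is $n-m$.

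**(c)** Holonomicity is Lemma 3. In the Cohen–Macaulay case, (b) and (F3) give
$$\mathbb D\,H^{-i}\hat T(\beta)\cong H^{i+n-m}C(E)\qquad\text{for all }i.\tag{7}$$
Both $\hat T(\beta)$ and $C(E)$ lie in degrees at most $0$. So $H^{-i}\hat T(\beta)=0$ unless $0\le i\le m-n$. Taking $i=0$ gives the formula for $\mathbb D\hat\tau(\beta)$.

**(d)** Here $E\cong S\{t-\delta+\beta-\gamma\}=S\{t-\tilde\beta\}$, so $C(E)\cong\hat T(\tilde\beta)$. Apply (a), (b) and (c). ∎

The proof is complete. The remaining two sections are complements.

## 3. Smooth $G$-varieties

The same argument proves the more general Theorem 3.9 of [GS]. Let $X$ be a connected smooth $G$-variety. Let $\mathcal M$ be an equivariant coherent Cohen–Macaulay sheaf of pure codimension $c$, and put $\omega_{\mathcal M}=\mathcal Ext^c(\mathcal M,\omega_X)$. Define $C$ by the same formulas, using $\mathcal O_X$ and $\mathcal D_X$. Then
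$$\mathbb D\,C(\mathcal M\{\chi\})\cong C\big(\omega_{\mathcal M}\otimes\omega_X^{-2}\{-\delta-\chi\}\big)[\dim X-c-m].$$

Two changes are needed. First, the resolution in Proposition 2 now comes from Thomason's theorem: every equivariant coherent sheaf on a smooth separated $G$-variety is a quotient of an equivariant vector bundle ([Tho]; see [Tot, Theorem 2.1]).

Second, put $F'=F^\vee\otimes\omega_X^{-1}\{-\delta\}$, and let the pairing take values in $\mathcal D_X\otimes\omega_X^{-1}$. For a local volume form $\nu$, let $Q^*$ be the formal adjoint with respect to $\nu$, and set
$$\langle P\otimes f\otimes v,\;Q\otimes\varphi\nu^{-1}\otimes w\rangle=(v,w)\,P\varphi(f)Q^*\otimes\nu^{-1}.$$
Replacing $\nu$ by $u\nu$ replaces $\varphi$, $Q^*$ and $\nu^{-1}$ by $u\varphi$, $u^{-1}Q^*u$ and $u^{-1}\nu^{-1}$. So the pairing is globally defined. Locally, (2) and (4) hold with $t(\xi)$ replaced by the function $-\operatorname{div}_\nu Z_\xi$. The proofs of Lemma 1 and Proposition 2 now apply with locally free sheaves and sheaf Hom. The proof of Lemma 3 applies unchanged to coherent sheaves on $X$.

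## 4. The hypotheses

**The condition in (d) holds whenever $\omega_{\overline Y}$ is free of rank one over $S$.** This covers complete intersections and Gorenstein cones. For a generator $s$, write $gs=u(g,\cdot)s$, where $u$ is a unit on $G\times\overline Y$. By Rosenlicht's lemma [KKV, §1], a unit on a product of irreducible varieties is a product of units on the factors. Since $u(1,\cdot)=1$, the function $u$ depends only on $g$. So $G$ acts on $\mathbb Cs$ by a character.

**The amplitude bound needs the Cohen–Macaulay hypothesis.** Take a positively graded toric ring that is not Cohen–Macaulay, with $G$ its torus, so that $m=n$. By [MMW, Theorem 6.6], its higher Euler–Koszul homology is nonzero for some $\beta$.

**Finiteness of the number of orbits is needed.** Let $G=\mathrm{GL}_2$ act on $V=\overline Y=\mathbb C^2\oplus\mathbb C^2$, and let $\beta$ be the trace on $\mathfrak{gl}_2$. Then $m=n=4$ and $t=\gamma=2\beta$, so $t-\beta=\tilde\beta=\beta$. For each $\lambda\in\mathbb C$, the delta function of the subspace $\{(v,\lambda v)\}$ is killed by all $Z_\xi-\beta(\xi)$. So $\hat\tau(\beta)$ has infinitely many non-isomorphic simple quotients and is not holonomic. Hence $\mathbb D\hat\tau(\beta)$ is not concentrated in degree $0$ [HTT, §2.6]. Since $\mathbb D\hat T(\beta)\cong\hat T(\beta)$ by (d), the amplitude bound fails too.

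**In (d), the local Gorenstein property alone is not enough.** Let $G=\mathrm{SL}_2$, so that all characters vanish. The orbit $Y$ of $e_1^2e_2^2\in\operatorname{Sym}^4\mathbb C^2$ is a smooth closed surface, and the stabilizer is the normalizer of a maximal torus. The Weyl element acts on the tangent plane with determinant $-1$, so $\omega_Y^{\mathfrak g}=0$.

If $\mathbb D\hat\tau(0)\cong H^{-1}\hat T(0)$, then (7) would give $H^0C(S)\cong H^0C(\omega_Y)$. To rule this out, take the local cohomology module $L=H^3_I(R)$. Its submodule killed by $I$ is $\operatorname{Ext}^3_R(S,R)\cong\omega_Y$. Thus, for an equivariant $S$-module $M$,
$$\operatorname{Hom}_D(H^0C(M),L)=\operatorname{Hom}_R(M,L)^{\mathfrak g}=\operatorname{Hom}_S(M,\omega_Y)^{\mathfrak g}.$$
This space is zero for $M=S$ and nonzero for $M=\omega_Y$.
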